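\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,enumerate}
\usepackage[left=3cm,right=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}{\sc Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\rk}{\mathrm{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ootimes}{\otimes\cdots\otimes}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\cost}{cost}

\title{Universality of the partially symmetric ranks of a symmetric tensor}
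\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A symmetric tensor of order $d$ has one partially symmetric rank for each partition $\lambda$ of $d$. These ranks run from the Waring rank to the tensor rank and weakly decrease under refinement. We prove that their differences obey no other constraint. For every $d\ge3$ and every monotone integer function $g$ on the partitions of $d$, there is a rational form whose ranks are exactly $N+g(\lambda)$ over every field of characteristic zero, with $N$ bounded linearly in $g$. This answers the partially symmetric Comon problem of Gesmundo, Oneto and Ventura for all partitions, and separates any two of these ranks by a constant factor. We also prove that deciding whether two of them coincide, for instance whether a given tensor satisfies Comon's equality, is both NP-hard and coNP-hard.
\end{abstract}

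\maketitle

\section{Introduction}

An additive decomposition writes a tensor as a sum of rank-one tensors, and the least number of summands is the \emph{tensor rank}. If the tensor is symmetric, that is, a homogeneous polynomial, one may require the summands to be symmetric as well. This gives the \emph{Waring rank}. Comon asked whether the two numbers always agree. They do under various smallness assumptions \cite{CGLM,Fri,ZHQ,Sei}, but counterexamples are now known, built with a method introduced by Shitov \cite{Shi18}.

Between the two ranks lie the \emph{partially symmetric} ranks, in which only some of the factors of each summand have to coincide. Gesmundo, Oneto and Ventura \cite{GOV} proposed this hierarchy as a way to measure how much symmetry costs. They proved equalities in it for several families of forms, and they expected its intermediate steps to be a source of counterexamples. In this article we determine exactly which patterns of gaps occur in the hierarchy.

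\subsection{Formulation of the problem}
Let $V$ be a finite-dimensional vector space over a field $\Bbbk$ of characteristic zero, and let $d\ge3$. We identify forms of degree $d$ with the elements of $S^dV\subseteq V^{\otimes d}$, so that $\ell^d=\ell^{\otimes d}$. A partition $\lambda\vdash d$ divides the set of positions $[d]=\{1,\dots,d\}$ into consecutive blocks of sizes $\lambda_1,\lambda_2,\dots$. Write $j\sim l$ if $j$ and $l$ lie in the same block. A sequence $(v_1,\dots,v_d)$ is \emph{$\lambda$-constant} if $v_j=v_l$ whenever $j\sim l$.

\begin{definition}
A \textbf{$\lambda$-decomposition} of $T\in V^{\otimes d}$ is an expression
\[
T=\sum_{s=1}^R\gamma_s\,v_{s1}\ootimes v_{sd},\qquad \gamma_s\in\Bbbk,
\]
in which every $(v_{s1},\dots,v_{sd})$ is $\lambda$-constant. The least possible $R$ is the \textbf{$\lambda$-rank} $\rk_\lambda(T)$.
\end{definition}

Thus $\rk_{(d)}$ is the Waring rank and $\rk:=\rk_{(1^d)}$ is the tensor rank. For a form $F$, the number $\rk_{(d-1,1)}(F)$ is the \emph{gradient rank}, the simultaneous Waring rank of the first partial derivatives of $F$ \cite[Section~2.1]{GOV}.

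Write $\mu\preceq\lambda$ if $\mu$ refines $\lambda$, meaning that the parts of $\mu$ can be grouped so as to add up to the parts of $\lambda$. Every $F\in S^dV$ satisfies
\begin{equation}\label{eq:monotone}
\rk_\mu(F)\le\rk_\lambda(F)\qquad\text{whenever }\mu\preceq\lambda .
\end{equation}
The question of \cite{GOV} is whether $\rk_\lambda(F)=\rk_{(d)}(F)$, and Comon's question is the case $\lambda=(1^d)$. Both are contained in the following one.

\begin{question}\label{question}
Which functions of $\lambda$ have the form $\lambda\mapsto\rk_\lambda(F)-\rk(F)$ for a form $F$ of degree $d$?
\end{question}

Our main result says that \eqref{eq:monotone} is the only restriction.

\begin{theorem}\label{thm:main}
For every $d\ge3$ there is a constant $C_d$ with the following property. Let $g$ be an integer-valued function on the partitions of $d$ such that $g((1^d))=0$ and $g(\mu)\le g(\lambda)$ whenever $\mu\preceq\lambda$. Put $K=g((d))$. Then there are an integer $N\le C_dK$ and a form $F$ of degree $d$, with rational coefficients and at most $C_dK$ variables, such that
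\[
\rk_\lambda(F)=N+g(\lambda)\qquad\text{for all }\lambda\vdash d,
\]
over every field of characteristic zero.
\end{theorem}

The bound on $N$ is optimal up to the value of $C_d$. Indeed, a product of $d$ linear forms has Waring rank at most $2^{d-1}$, so symmetrizing a tensor decomposition gives $N+K\le2^{d-1}N$.

One could still hope for an effective criterion for equality. Our second result shows that, unless $\mathrm{NP}=\mathrm{coNP}$, neither equality nor inequality has short certificates in general.

\begin{theorem}\label{thm:hard}
Fix $d\ge3$, two distinct partitions $\lambda,\mu\vdash d$ and a field of characteristic zero. Deciding whether a given form $F$ of degree $d$ with rational coefficients satisfies $\rk_\lambda(F)=\rk_\mu(F)$ over this field is NP-hard and coNP-hard under polynomial-time many-one reductions.
\end{theorem}

\subsection{State of the art and new results}
We compare these statements with earlier work. For Shitov's preprints we rely on the account in \cite[Section~1]{Lov}.

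\begin{itemize}
\item \underline{Comon's question.} The lower bound for the example of \cite{Shi18} contained an error \cite{Dra}. Real counterexamples of even order were found by Shitov and by Wang and Seigal \cite{WS}. Complex ones are due to Shitov in orders $3$ \cite{Shi24} and $4$, and to Lovitz \cite{Lov}, whose cubic in $27$ variables has ranks $55$ and $56$. Theorem~\ref{thm:main} gives counterexamples in every order $d\ge3$, over $\QQ$, $\mathbb R$ and $\mathbb C$ at once.

\item \underline{Size of the gap.} Li obtained gaps two and three from direct sums of Lovitz's cubic \cite{Li1}, and arbitrarily large gaps for real quartics \cite{Li2}. Here every gap occurs in every order. Moreover, suppose that $\lambda\not\preceq\mu$, and take $g=0$ on the refinements of $\mu$ and $g=K$ elsewhere. This gives forms of arbitrarily large rank with
\[
\rk_\lambda(F)\ge(1+C_d^{-1})\,\rk_\mu(F).
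\]

\item \underline{Intermediate ranks.} Equalities for certain partitions are proved in \cite{GOV} for monomials and for elementary symmetric polynomials of odd degree. Li \cite{Li3} proved $\rk_{(2,1)}=\rk_{(3)}$ for general cubics, and observed that Lovitz's cubic has $\rk=\rk_{(2,1)}<\rk_{(3)}$. A real quartic for which $\rk_{(2,1,1)}$ and $\rk_{(3,1)}$ are smaller than $\rk_{(4)}$ appears in \cite{Li2}. By Theorem~\ref{thm:main}, all the ranks of a single form can be distinct, and they can appear in any order compatible with \eqref{eq:monotone}. For cubics, the two gaps in $\rk\le\rk_{(2,1)}\le\rk_{(3)}$ can be prescribed independently.

\item \underline{Complexity.} Computing the tensor rank or the Waring rank is NP-hard \cite{Has,Shi16}. This does not by itself imply that comparing them is hard, which is the content of Theorem~\ref{thm:hard}.
\end{itemize}

We use the substitution method \cite{HK} and three ideas from Shitov's work \cite{Shi18,Shi24}: adjoining slices of rank one, cloning variables, and simulating a slice of higher rank by slices of rank one. The difficulty is that substitution applies different projections in different positions, and so destroys the symmetry of a decomposition. The symmetric substitution formula conjectured in \cite{Shi18} is false in general; see \cite[Section~1.1]{Lov}. Lovitz recovers enough symmetry when a single term survives the substitution. Starting from the same partially projected identity as he does, we treat any number of surviving terms. We introduce a system of local checks, and show that a decomposition which violates many of them must contain more extra terms than the violations could save.

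Our forms are very special, and the constant $C_d$ is large. We prove nothing about general forms, border rank or cactus rank.

\subsection{Structure of the paper}
Section~\ref{sec:tools} collects the tools. In Section~\ref{sec:computations} we construct a class of forms, compute all their partially symmetric ranks, and deduce Theorems~\ref{thm:main} and~\ref{thm:hard}.

\section{Ranks, substitution and circuits}\label{sec:tools}

For $q\in V^{\otimes(d-1)}$ and $v\in V$, let $q\otimes_jv\in V^{\otimes d}$ be obtained by inserting $v$ in position $j$. The projection onto a summand of a given direct sum is always taken along the other summands. If $\varphi$ is a linear map and $T$ is a tensor, then $\varphi(T)$ means that $\varphi$ is applied in all positions.

\subsection{Supports and substitution}
Let $\supp_kT$ be the smallest subspace $U$ of the $k$-th factor such that $T\in V\ootimes U\ootimes V$.

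\begin{remark}\label{rmk:support}
Let $Z_\nu$ be linearly independent subspaces, and let $T=\sum_\nu T_\nu$ with $T_\nu\in Z_\nu^{\otimes e}$ and $e\ge2$. We call this a \emph{direct sum}. Then $\supp_kT=\bigoplus_\nu\supp_kT_\nu$. Note also that a subspace $U$ meets at most $\dim U$ of the $Z_\nu$ nontrivially.
\end{remark}

\begin{lemma}\label{lem:tangent}
Let $\ell\in V$, and let $(c_1,\dots,c_d)$ be a $\lambda$-constant sequence in $V$ with $e$ nonzero entries. Then $\rk_\lambda\big(\sum_j\ell^{d-1}\otimes_jc_j\big)\le e$.
\end{lemma}

\begin{proof}
We may assume $e\ge1$. Choose distinct rational numbers $z_1,\dots,z_e$ with sum zero, and put $\gamma_s=\prod_{s'\ne s}(z_s-z_{s'})^{-1}$. By Lagrange interpolation, for $0\le k\le e$ the sum $\sum_s\gamma_sz_s^k$ equals $1$ if $k=e-1$ and $0$ otherwise. Hence the tensor equals $\sum_s\gamma_sv_{s1}\ootimes v_{sd}$, where $v_{sj}=c_j+z_s\ell$ if $c_j\neq0$ and $v_{sj}=\ell$ if $c_j=0$.
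\end{proof}

The next statement is the substitution method; compare \cite[Lemma~5]{Shi18} and \cite[Lemma~3.4]{Lov}.

\begin{lemma}\label{lem:substitution}
Let $T_0\in X^{\otimes d}$, and let $q_i\in S^{d-1}X$, $i\in I$, be linearly independent. For $j\in[d]$ let $I_j\subseteq I$, and let $Y_j$ have basis $(y_i)_{i\in I_j}$. Suppose that
\[
T_0+\sum_{j=1}^d\sum_{i\in I_j}q_i\otimes_jy_i=\sum_{s=1}^Rv_{s1}\ootimes v_{sd},\qquad v_{sj}\in X\oplus Y_j .
\]
Then there is a decomposition $[R]=B_0\sqcup B_1\sqcup\dots\sqcup B_d$ such that, for each $j\in[d]$, the vectors $v_{sj}$ with $s\in B_j$ form a basis of a complement of $X$ in $X\oplus Y_j$. If $\pi_j$ is the projection onto $X$ along this complement, then
\[
T_0+\sum_{j=1}^d\sum_{i\in I_j}q_i\otimes_j\pi_jy_i=\sum_{s\in B_0}\pi_1v_{s1}\ootimes\pi_dv_{sd}.
\]
\end{lemma}

\begin{proof}
Suppose that $B_1,\dots,B_{j-1}$ have been chosen. Apply $\pi_1,\dots,\pi_{j-1}$ in the first $j-1$ positions, and the projection onto $Y_j$ in position $j$. The left side becomes $\sum_{i\in I_j}q_i\otimes_jy_i$, whose $j$-th support is $Y_j$. On the right side the terms in $B_1\cup\dots\cup B_{j-1}$ vanish. So the $Y_j$-components of the remaining $v_{sj}$ span $Y_j$, and we choose $B_j$ among them. The last formula follows by applying $\pi_1\ootimes\pi_d$.
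\end{proof}

\begin{corollary}\label{cor:base}
Let the vectors $x_\kappa,x'_\kappa,x''_\kappa$ be linearly independent, and let
\[
T=\sum_{\kappa,j}\gamma_{\kappa j}\,x_\kappa^{d-1}\otimes_jx'_\kappa+\sum_\kappa\gamma'_\kappa\,(x''_\kappa)^d .
\]
Then $\rk(T)$ is the number of nonzero coefficients $\gamma_{\kappa j},\gamma'_\kappa$. If each sequence $(\gamma_{\kappa j})_j$ is $\lambda$-constant, then $\rk_\lambda(T)=\rk(T)$.
\end{corollary}

\begin{proof}
The upper bound is clear for $\rk$, and follows from Lemma~\ref{lem:tangent} for $\rk_\lambda$. For the lower bound, rescale the $x'_\kappa$ in each position and apply Lemma~\ref{lem:substitution} with $q_\kappa=x_\kappa^{d-1}$ and $I_j=\{\kappa:\gamma_{\kappa j}\ne0\}$. This removes $\sum_j|I_j|$ terms. Projecting onto the span of the $x''_\kappa$ leaves $\sum_\kappa\gamma'_\kappa(x''_\kappa)^d$, which needs one term for each nonzero $\gamma'_\kappa$.
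\end{proof}

\subsection{Circuits of powers}
We now write an arbitrary form as a sum of powers in additional variables, in such a way that these variables cancel only in multiples of the whole sum.

\begin{proposition}\label{prop:circuit}
Let $X_0$ be a vector space over $\QQ$, and let $h=\sum_{k=1}^ra_k^{d-2}c_k$ with $a_k,c_k\in X_0$ and $r\ge1$. There are a space $Z$, a nonempty finite set $I$, and tensors $q_i=\varepsilon_i\ell_i^{d-1}$ for $i\in I$, with $\varepsilon_i\in\QQ^\times$ and $\ell_i\in X_0\oplus Z$, such that:
\begin{enumerate}[\rm(i)]
\item $\sum_{i\in I}q_i=h$;
\item the projection of $\sum_i\gamma_iq_i$ to $S^{d-1}Z$ is zero if and only if all the $\gamma_i$ are equal.
\end{enumerate}
For fixed $d$, these data can be computed in polynomial time.
\end{proposition}

Every $h\in S^{d-1}X_0$ has such an expression, since $S^{d-1}X_0$ is spanned by powers. Property (ii) is preserved by field extensions.

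\begin{proof}
First let $r=3$, and let the six vectors $a_k,c_k$ be a basis of $X_0$. Put $\delta=6d$, and consider the plane curve $C:x^\delta=y^{\delta-1}z$ over $\QQ$, with dualizing sheaf $\omega=\mathcal O_C(\delta-3)$ and arithmetic genus $p_a$. It is rational, and its only singularity is a cusp. Its group of line bundles of degree zero is $(1+\tau\QQ[[\tau]])/(1+\mathfrak m)$, where $\mathfrak m$ is the maximal ideal of $\QQ[[\tau^{\delta-1},\tau^\delta]]$. This group is divisible. Since $C$ has smooth rational points, every line bundle of degree divisible by $d-1$ is therefore a $(d-1)$-th power.

Choose distinct smooth rational points $P_1,P_2,P_3$, and put $\Gamma=2(P_1+P_2+P_3)$. Choose a set $I$ of further smooth rational points, of large and suitable cardinality, and a line bundle $L$ such that
\[
L^{\otimes(d-1)}\cong\omega(I+\Gamma),\qquad\deg L(-\Gamma)\ge2p_a+1 .
\]
Let $V=H^0(L)^*$, and regard $S^{d-1}V$ as the space of forms of degree $d-1$ on $H^0(L)$. For $P\in I\cup\{P_1,P_2,P_3\}$ define $q_P(\sigma)=\res_P(\sigma^{d-1})$.

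For $P\in I$ the pole is simple, so $q_P=\varepsilon_P\ell_P^{d-1}$, where $\ell_P$ is evaluation at $P$ and $\varepsilon_P\neq0$. At $P_k$, in a local parameter $\tau$ and a local trivialization, $\sigma^{d-1}$ is $\sigma(\tau)^{d-1}u(\tau)\,d\tau/\tau^2$ for a unit $u$. Thus
\[
q_{P_k}(\sigma)=\sigma(0)^{d-2}\big((d-1)u(0)\sigma'(0)+u'(0)\sigma(0)\big),
\]
which we write as $q_{P_k}=-a_k^{d-2}c_k$. As $H^1(L(-\Gamma))=0$, these six functionals $a_k,c_k$ form a basis of the annihilator of $H^0(L(-\Gamma))$. Identify this annihilator with $X_0$, and let $Z$ be a complement of it in $V$. The residue theorem gives (i).

Projecting to $S^{d-1}Z$ amounts to restricting forms to $H^0(L(-\Gamma))$. By Fujita's theorem \cite{Fuj}, a line bundle of degree at least $2p_a+1$ on an integral projective curve is normally generated. So the $(d-1)$-th powers of sections of $L(-\Gamma)$ span $H^0(\omega(I-\Delta))$, where $\Delta=(d-2)\Gamma$. Hence the projection of $\sum\gamma_Pq_P$ vanishes exactly when $\gamma$ annihilates the image of the residue map
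\[
H^0(\omega(I-\Delta))\longrightarrow\QQ^I .
\]
The cokernel of this map embeds in $H^1(\omega(-\Delta))$. Since $\deg\Delta\le\delta-2$, the scheme $\Delta$ imposes independent conditions on plane curves of degree $\delta-3$. Therefore $h^1(\omega(-\Delta))=h^1(\omega)=1$, and the vectors $\gamma$ in question form a space of dimension at most one. By (i) it contains the constant vectors. This proves (ii).

Now let $h$ be arbitrary. Take new variables $z_1,\dots,z_{r-1}$, and put $z_0=z_r=0$. For each $k$ take a copy of the configuration above, with its own space $Z_k$, and map the six basis vectors linearly so that the sum of this copy becomes
\[
a_k^{d-2}c_k+z_k^{d-1}-z_{k-1}^{d-1}.
\]
Take the union of the $r$ copies, with $Z=\langle z_1,\dots,z_{r-1}\rangle\oplus\bigoplus_kZ_k$. Then (i) holds. If the projection in (ii) vanishes, then projecting further to $Z_k$ shows that $\gamma$ has a constant value $\gamma_{(k)}$ on the $k$-th copy. The coefficient of $z_k^{d-1}$ then gives $\gamma_{(k)}=\gamma_{(k+1)}$. Only one fixed configuration is used, so the construction takes polynomial time.
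\end{proof}

\section{Computations}\label{sec:computations}

\subsection{The construction}
Let $X=\QQ^n$, with basis $x_1,\dots,x_n$ and $n\ge2$.

\begin{definition}
A \textbf{family} $\Sigma$ on $X$ consists of a form $f\in S^dX$ and forms $u_{\alpha\kappa}\in S^{d-1}X$ for $\alpha\in[e]$ and $\kappa\in[n]$. For $t=(t_1,\dots,t_d)\in(\Bbbk^e)^d$, its \textbf{member} at $t$ is the tensor
\[
T_\Sigma(t)=f+\sum_{j,\alpha,\kappa}t_{j\alpha}\,u_{\alpha\kappa}\otimes_jx_\kappa .
\]
\end{definition}

Members are usually not symmetric. We attach to $\Sigma$ a symmetric tensor $F_\Sigma$ whose $\lambda$-rank is governed by the members at $\lambda$-constant $t$. Put
\begin{equation}\label{eq:M}
M=2+d^2(20n^2+4d)\,n^{d-1}.
\end{equation}
Let $X_1,\dots,X_M$ be copies of $X$, with isomorphisms $\iota_p:X\to X_p$. For $A\subseteq[M]$ write $\iota_A=\sum_{p\in A}\iota_p$, and let $\iota=\iota_{[M]}$. A \emph{label} is a nonempty set $A\subseteq[M]$ with $|A|\le d-1$. We have $\iota(u_{\alpha\kappa})=\sum_Au_{\alpha\kappa A}$, summed over all labels, where
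\[
u_{\alpha\kappa A}=\sum_{\substack{(p_1,\dots,p_{d-1})\\ \{p_1,\dots,p_{d-1}\}=A}}(\iota_{p_1}\ootimes\iota_{p_{d-1}})\,u_{\alpha\kappa}.
\]
We use three kinds of objects.
\begin{itemize}
\item A \emph{main node} is a triple $\nu=(\alpha,\kappa,A)$. It has label $A$ and \emph{direction} $x_\nu=x_\kappa$.
\item A \emph{check} is a pair $\chi=(S,P)$. Here $P\subseteq[M]$ has two elements, and $S$ consists either of one main node, or of two main nodes with the same $\alpha$ and different $\kappa$. Its direction is $x_\chi=\sum_{\nu\in S}x_\nu$. Each check receives a new variable $b_\chi$.
\item An \emph{auxiliary node} is a pair $(\chi,A)$, where $\chi=(S,P)$ is a check and either $A=P$ or $A=\{p\}$ with $p\notin P$. It has label $A$. For fixed $\chi$, these labels partition $[M]$.
\end{itemize}
The \emph{nodes of the check} $\chi=(S,P)$ are the elements of $S$ and the auxiliary nodes $(\chi,A)$. To the nodes we assign the following forms of degree $d-1$:
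\begin{align*}
h_\nu&=u_{\alpha\kappa A}+\sum_{\chi=(S,P),\ \nu\in S}b_\chi^{d-1}&&\text{if }\nu=(\alpha,\kappa,A),\\
h_\nu&=(d-1)\,b_\chi^{d-2}\,\iota_A(x_\chi)&&\text{if }\nu=(\chi,A).
\end{align*}
Apply Proposition~\ref{prop:circuit} to each $h_\nu$. In the first case take for $X_0$ the span of the $X_p$ with $p\in A$ and of the $b_\chi$ occurring in $h_\nu$. In the second case take $X_0=\langle b_\chi,\iota_A(x_\chi)\rangle$. This gives new spaces $Z_\nu$, disjoint sets $I_\nu$, and tensors $q_i=\varepsilon_i\ell_i^{d-1}$ with $\sum_{i\in I_\nu}q_i=h_\nu$. Put $I=\bigsqcup_\nu I_\nu$ and
\[
\cA=\bigoplus_\chi\langle b_\chi\rangle\oplus\bigoplus_\nu Z_\nu,\qquad\cX=\cA\oplus\bigoplus_{p=1}^MX_p .
\]
Let $\cY$ have basis $(y_i)_{i\in I}$, and define
\[
F_\Sigma=\iota(f)+\sum_{i\in I}\sum_{j=1}^dq_i\otimes_jy_i\ \in\ S^d(\cX\oplus\cY).
\]

The $q_i$ are linearly independent. Indeed, in a relation among them the coefficients are constant on each $I_\nu$, by projection to $Z_\nu$. So it is a relation among the $h_\nu$. The coefficient of $b_\chi^{d-1}$, for $\chi=(\{\nu\},P)$, shows that no main node $\nu$ occurs in it. The forms of the auxiliary nodes are visibly independent.

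\begin{theorem}\label{thm:transfer}
Let $\Sigma_1,\dots,\Sigma_K$ be families on $X$, and let $F=F_{\Sigma_1}\oplus\dots\oplus F_{\Sigma_K}$. Let $m$ be the total number of variables $y_i$ in $F$, and let $\lambda\vdash d$.
\begin{enumerate}[\rm(i)]
\item For all $\lambda$-constant $t^1,\dots,t^K$ we have $\rk_\lambda(F)\le dm+\sum_a\rk_\lambda(T_{\Sigma_a}(t^a))$.
\item If $\Bbbk$ is algebraically closed, then there are $\lambda$-constant $t^1,\dots,t^K$ such that
\[
\rk_\lambda(F)\ge dm+\rk\big(T_{\Sigma_1}(t^1)\oplus\dots\oplus T_{\Sigma_K}(t^K)\big).
\]
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:transfer}\,{\rm(i)}]
It suffices to treat one family $\Sigma$. Put $\beta_{j\alpha}=t_{j\alpha}-\frac1{d-1}\sum_lt_{l\alpha}$, so that $\sum_{l\ne j}\beta_{l\alpha}=-t_{j\alpha}$. For $i\in I_\nu$ define
\[
c_{ij}=\begin{cases}t_{j\alpha}\,\iota(x_\kappa)&\text{if }\nu=(\alpha,\kappa,A),\\ \beta_{j\alpha}\,b_\chi&\text{if $\nu=(\chi,A)$ and the main nodes of $\chi$ have first entry }\alpha.\end{cases}
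\]
Consider $\sum_{i,j}q_i\otimes_jc_{ij}$. The main nodes contribute $\iota(T_\Sigma(t)-f)$, together with $\sum_jt_{j\alpha}\,b_\chi^{d-1}\otimes_j\iota(x_\chi)$ for each check $\chi$. The auxiliary nodes of $\chi$ cancel the latter, since they contribute
\[
\sum_l\beta_{l\alpha}\sum_{j\ne l}b_\chi^{d-1}\otimes_j\iota(x_\chi)=-\sum_jt_{j\alpha}\,b_\chi^{d-1}\otimes_j\iota(x_\chi).
\]
Therefore
\[
F_\Sigma=\iota(T_\Sigma(t))+\sum_{i\in I}\sum_jq_i\otimes_j(y_i-c_{ij}).
\]
By Lemma~\ref{lem:tangent}, each inner sum has $\lambda$-rank at most $d$.
\end{proof}

\subsection{The lower bound}
In this subsection we prove Theorem~\ref{thm:transfer}(ii), so $\Bbbk$ is algebraically closed. Denote the spaces of the $a$-th summand by $\cX_a$, $\cA_a$ and $X_{a,p}$. From now on $\cX=\bigoplus_a\cX_a$, the set $I$ collects the indices of all summands, and $\cY=\langle y_i:i\in I\rangle$. Let $T_0$ be the direct sum of the tensors $\iota(f_a)$, where $f_a$ is the degree $d$ form of $\Sigma_a$.

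Fix a $\lambda$-decomposition $F=\sum_{s=1}^Rv_{s1}\ootimes v_{sd}$, with the coefficients absorbed into the first block. Apply Lemma~\ref{lem:substitution} with all $I_j=I$, and put $c_{ij}=\pi_jy_i\in\cX$. We obtain
\begin{equation}\label{eq:residual}
T:=T_0+\sum_{i,j}q_i\otimes_jc_{ij}=\sum_{s\in B_0}\pi_1v_{s1}\ootimes\pi_dv_{sd},\qquad|B_0|=R-dm .
\end{equation}
Let $U_k=\langle\pi_kv_{sk}:s\in B_0\rangle$, so that $T\in U_1\ootimes U_d$. For a set of summands $H\subseteq[K]$, define
\[
E(H)=\max_{k\in[d]}\ \dim\Big(\text{projection of }U_k\text{ onto }\bigoplus_{a\in H}\cA_a\Big).
\]
We will bound the deviations of the $c_{ij}$ from the pattern used in part (i) in terms of $E(H)$. At the end we remove $E(H)$ further terms from \eqref{eq:residual}.

Let $W\subseteq\cX$ be a subspace. A node $\nu$ is \emph{inside $W$} if $\ell_i\in W$ for all $i\in I_\nu$. It is \emph{$(j,W)$-constant} if the vectors $c_{ij}$ with $i\in I_\nu$ all have the same class in $\cX/W$. In that case we denote the class by $c_{\nu j}$.

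\begin{lemma}\label{lem:test}
Fix $H\subseteq[K]$, a position $j$, and subspaces $W_a\subseteq\cX_a$ for $a\in H$. Over all summands $a\in H$ together, there are
\begin{enumerate}[\rm(i)]
\item at most $4E(H)$ nodes that are inside $W_a$ and are not $(j,W_a)$-constant;
\item at most $4E(H)$ checks $(S,P)$ whose nodes are all inside $W_a$ and $(j,W_a)$-constant, and for which $\sum_{\nu\in S}c_{\nu j}\ne0$ in $\cX/W_a$.
\end{enumerate}
\end{lemma}

\begin{proof}
We treat the two counts in parallel. Each object being counted, say in summand $a$, has a \emph{witness} $z\in\cX\smallsetminus W_a$. In (i) this is a difference $c_{ij}-c_{i'j}$ with $i,i'\in I_\nu$. In (ii) it is a representative of $\sum_{\nu\in S}c_{\nu j}$.

Choose a subset $H'\subseteq H$ uniformly at random, and let $W'=\bigoplus_{a\in H'}W_a$. Call an object \emph{selected} if $a\in H'$ and $z\notin W'$. This happens with probability at least $1/4$. Indeed, if $z\in\cX_a$, it suffices that $a\in H'$. If $z$ has a nonzero component in $\cX_{a'}$ with $a'\ne a$, it suffices that $a\in H'$ and $a'\notin H'$. Fix $H'$ for which at least a quarter of the objects are selected. Since $\Bbbk$ is infinite, there is $\xi\in\cX^*$ which vanishes on $W'$ and on none of the selected witnesses.

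Let $\varphi$ be the projection onto the sum of the $Z_\nu$ of the selected nodes in case (i), and onto the span of the $b_\chi$ of the selected checks in case (ii). If $\varphi(\ell_i)\ne0$, then $\ell_i\in W'$, so $\xi(\ell_i)=0$. Apply $\xi$ to $T$ in position $j$, and $\varphi$ in the other positions. This kills $T_0$. It also kills $q_i\otimes_lc_{il}$ for $l\ne j$, because $d\ge3$, so that $\ell_i$ occupies position $j$ and at least one other position. What remains is
\[
Q=\sum_i\xi(c_{ij})\,\varphi(q_i).
\]
In case (i), Proposition~\ref{prop:circuit}(ii) shows that $Q$ is a direct sum of nonzero tensors, one for each selected node. In case (ii), the coefficient $\xi(c_{ij})$ is constant on every node that contributes, and $\varphi(h_\nu)=0$ for auxiliary $\nu$. So
\[
Q=\sum_{\chi=(S,P)\text{ selected}}\xi\Big(\sum_{\nu\in S}c_{\nu j}\Big)\,b_\chi^{d-1},
\]
with all coefficients nonzero. In both cases the support of $Q$ in a position $k\ne j$ lies in $\varphi(U_k)$, which has dimension at most $E(H)$. By Remark~\ref{rmk:support}, at most $E(H)$ objects are selected.
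\end{proof}

The next lemma is the only place where the symmetry of the decomposition is used.

\begin{lemma}\label{lem:symmetry}
Fix $H\subseteq[K]$, an index $p\in[M]$, and distinct positions $j\sim l$. Let $\cN$ be the set of main nodes, in the summands of $H$, whose label does not contain $p$. For all but at most $2E(H)$ nodes $\nu\in\cN$, and for all $i\in I_\nu$, the vectors $c_{ij}$ and $c_{il}$ have the same component in $\bigoplus_aX_{a,p}$.
\end{lemma}

\begin{proof}
Write $\bar v$ for the $\cY$-component of a vector $v$, and let $\theta_s=\bigotimes_{k\ne l}\pi_kv_{sk}$. The positions of tensors of order $d-1$ are indexed here by $[d]\smallsetminus\{l\}$. Apply to $F$ the projection onto $\cY$ in position $l$, and $\pi_k$ in each position $k\ne l$. This gives
\[
\sum_iq_i\otimes y_i=\sum_{s\in B_l\cup B_0}\theta_s\otimes\bar v_{sl}.
\]
The vectors $\bar v_{sl}$ with $s\in B_l$ form a basis of $\cY$. Write $y_i=\sum_{s\in B_l}\gamma_{si}\bar v_{sl}$. Comparing coefficients in this basis, we find for every $s\in B_l$ that
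\begin{equation}\label{eq:w}
w_s:=\sum_i\gamma_{si}q_i\ \in\ \theta_s+\bigotimes_{k\ne l}U_k .
\end{equation}
The map $\pi_j-\pi_l$ vanishes on $\cX$. For $s\in B_l$ we have $\pi_lv_{sl}=0$, and $v_{sl}=v_{sj}$ since $j\sim l$. Hence
\begin{equation}\label{eq:difference}
c_{ij}-c_{il}=\sum_{s\in B_l}\gamma_{si}\,(\pi_j-\pi_l)v_{sl}=\sum_{s\in B_l}\gamma_{si}\,\pi_jv_{sj}.
\end{equation}

For a check $\chi$ put $\cA_\chi=\langle b_\chi\rangle\oplus\bigoplus_AZ_{(\chi,A)}$. For $\nu\in\cN$ let $\cA_\nu$ be the direct sum of the $\cA_\chi$ over the checks $\chi=(\{\nu\},P)$. Let $\varphi$ and $\psi$ be the projections of $\cX$ onto $\bigoplus_{\nu\in\cN}Z_\nu$ and $\bigoplus_{\nu\in\cN}\cA_\nu$, respectively. Fix a position $k\notin\{j,l\}$. By Remark~\ref{rmk:support}, all but at most $2E(H)$ nodes $\nu\in\cN$ satisfy
\begin{equation}\label{eq:avoid}
Z_\nu\cap\varphi(U_k)=0\qquad\text{and}\qquad\cA_\nu\cap\psi(U_k)=0 .
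\end{equation}
Take such a node $\nu$. Let $\xi\in\cX^*$ factor through the projection onto $\bigoplus_aX_{a,p}$, and let $s\in B_l$ satisfy $\xi(\pi_jv_{sj})\ne0$. By \eqref{eq:difference}, it suffices to prove that $\gamma_{si}=0$ for all $i\in I_\nu$.

We first show that $\gamma_{si}$ is constant on $I_\nu$. For every $i\in I$, either $\xi(\ell_i)=0$ or $\varphi(\ell_i)=0$. So $w_s$ is killed by applying $\xi$ in position $j$ and $\varphi$ in the other $d-2$ positions. Since $\xi(\pi_jv_{sj})\ne0$, relation \eqref{eq:w} yields
\[
\bigotimes_{k'\ne j,l}\varphi(\pi_{k'}v_{sk'})\in\bigotimes_{k'\ne j,l}\varphi(U_{k'}).
\]
Thus $\supp_k\varphi(\theta_s)\subseteq\varphi(U_k)$, and so $\supp_k\varphi(w_s)\subseteq\varphi(U_k)$. The tensor $\varphi(w_s)$ is a direct sum over the nodes of $\cN$. By \eqref{eq:avoid} its summand at $\nu$ is zero. By Proposition~\ref{prop:circuit}(ii), $\gamma_{si}$ has a constant value $\gamma$ on $I_\nu$.

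Suppose that $\gamma\ne0$. Each $\psi(\ell_i)$ lies in a single space $\cA_{\nu'}$, so $\psi(w_s)$ is also a direct sum over $\cN$. Its summand at $\nu$ is the direct sum, over the checks $\chi=(\{\nu\},P)$, of the tensors
\[
\gamma\,b_\chi^{d-1}+\sum_A\ \sum_{i\in I_{(\chi,A)}}\gamma_{si}\,\psi(q_i)\ \in\ S^{d-1}\cA_\chi .
\]
Each of these is nonzero. If $\gamma_{si}$ is not constant on some $I_{(\chi,A)}$, this follows by projection to $Z_{(\chi,A)}$. Otherwise the double sum vanishes, since $\psi(h_{(\chi,A)})=0$. There are at least two such checks, so $\supp_k\psi(w_s)$ meets $\cA_\nu$ in dimension at least two. But by \eqref{eq:w} this support lies in $\psi(U_k)+\langle\psi(\pi_kv_{sk})\rangle$. Hence $\cA_\nu\cap\psi(U_k)\ne0$, contrary to \eqref{eq:avoid}.
\end{proof}

We now combine the two lemmas. Let $D\subseteq X$ consist of $0$ and of the directions of checks, so that $|D|\le1+n+\binom n2\le n^2$. For a two-element set $P\subseteq[M]$ and $x\in D$, put
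\[
W_a(P,x)=\cA_a\oplus\bigoplus_{p\notin P}X_{a,p}\oplus\langle\iota_P(x)\rangle\ \subseteq\ \cX_a .
\]
Every node of summand $a$ whose label is disjoint from $P$ is inside $W_a(P,x)$. So is every auxiliary node of a check $(S,P)$ of summand $a$ with direction $x$.

\begin{definition}
Let $\nu$ be a node of summand $a$ whose label is disjoint from $P$. We call $\nu$ \textbf{$(j,P)$-bad} if at least one of the following holds.
\begin{enumerate}
\item[(B1)] For some $x\in D$, the node $\nu$ is not $(j,W_a(P,x))$-constant.
\item[(B2)] There is a check $\chi=(S,P)$ with $\nu\in S$ such that, for $W=W_a(P,x_\chi)$, all nodes in $S$ have labels disjoint from $P$ and are $(j,W)$-constant, and $\sum_{\nu'\in S}c_{\nu'j}\ne0$ in $\cX/W$.
\item[(B3)] The node $\nu$ is main, and $c_{ij}-c_{il}$ has a nonzero component in $X_{a,p}$ for some $i\in I_\nu$, $l\sim j$ and $p\in P$.
\end{enumerate}
Given a tuple $(p_0,p_1,\dots,p_d,p_\infty)$ of distinct elements of $[M]$, put
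\[
A_j=\{p_1,\dots,p_d\}\smallsetminus\{p_j\},\qquad P_j=\{p_j,p_\infty\}\qquad(j\in[d]).
\]
The tuple is \textbf{good for $a$} if, for each $j\in[d]$, no node of summand $a$ with label $A_j$ or $\{p_0\}$ is $(j,P_j)$-bad.
\end{definition}

\begin{lemma}\label{lem:count}
Let $H$ be the set of summands that have no good tuple. Then $E(H)\ge n^{d-1}|H|$.
\end{lemma}

\begin{proof}
Write $E=E(H)$. Fix $j$ and $P$, and count the $(j,P)$-bad nodes in the summands of $H$. For each $x\in D$, apply Lemma~\ref{lem:test} with $W_a=W_a(P,x)$. At most $4E$ nodes satisfy (B1) for this $x$. Now consider the checks of direction $x$ that occur in (B2). At most $4E$ of them have an auxiliary node that is not $(j,W_a)$-constant, because each auxiliary node belongs to a single check. There are at most $4E$ others, by Lemma~\ref{lem:test}(ii). So these checks account for at most $16E$ nodes. By Lemma~\ref{lem:symmetry}, at most $4dE$ nodes satisfy (B3). In total there are at most $(20n^2+4d)E$ bad nodes.

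Choose a tuple uniformly at random. Count the pairs $(j,\nu)$ in which $\nu$ is a $(j,P_j)$-bad node of a summand in $H$ and has label $A_j$ or $\{p_0\}$. By the definition of $H$, there are always at least $|H|$ such pairs. On the other hand, fix $j$ and condition on $p_j$ and $p_\infty$. A given bad node is counted only if the least element of its label is among the other $d$ entries of the tuple, which has probability $d/(M-2)$. Taking expectations and using \eqref{eq:M}, we get
\[
|H|\le d\cdot(20n^2+4d)E\cdot\frac d{M-2}=\frac E{n^{d-1}}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:transfer}\,{\rm(ii)}]
Let $H$ be as in Lemma~\ref{lem:count}, and let $E=E(H)$. For each $a\notin H$ fix a good tuple. The tuple and the sets $A_j,P_j$ depend on $a$, which we omit from the notation.

\emph{Step 1: the parameters $t^a$.} Fix $a\notin H$, $j$ and $\alpha$. Consider the main nodes $\nu=(\alpha,\kappa,A)$ of summand $a$ with $A=A_j$ or $A=\{p_0\}$. They are not $(j,P_j)$-bad. By (B1) they are $(j,W_a(P_j,0))$-constant. By (B2) for the check $(\{\nu\},P_j)$, there are scalars $\tau_\nu$ such that
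\[
c_{ij}\equiv\tau_\nu\,\iota_{P_j}(x_\kappa)\pmod{W_a(P_j,0)}\qquad(i\in I_\nu).
\]
If $\nu,\nu'$ are two of these nodes with different directions, then (B2) for the check $(\{\nu,\nu'\},P_j)$ says that $\tau_\nu x_\nu+\tau_{\nu'}x_{\nu'}$ is a multiple of $x_\nu+x_{\nu'}$. So $\tau_\nu=\tau_{\nu'}$. Since $n\ge2$, all the $\tau_\nu$ are equal. Call their common value $t^a_{j\alpha}$.

Let $j\sim l$, and take $i\in I_\nu$ with $\nu=(\alpha,1,\{p_0\})$. The components of $c_{ij}$ and $c_{il}$ in $X_{a,p_\infty}$ are $t^a_{j\alpha}\,\iota_{p_\infty}(x_1)$ and $t^a_{l\alpha}\,\iota_{p_\infty}(x_1)$. By (B3) they agree. Hence $t^a$ is $\lambda$-constant. For $a\in H$ put $t^a=0$.

\emph{Step 2: removing $E$ more terms.} For $j\in[d]$, let $\rho_j:\cX\to\bigoplus_{a\notin H}X$ identify $X_{a,p_j}$ with the $a$-th copy of $X$ for each $a\notin H$. Let $\rho_j$ vanish on all the other spaces $X_{a,p}$ and on all the $\cA_a$. Choose a position $k$ attaining the maximum in the definition of $E$. Then $E$ of the vectors $\pi_kv_{sk}$, $s\in B_0$, have linearly independent components in $\bigoplus_{a\in H}\cA_a$. Redefine $\rho_k$ on $\bigoplus_{a\in H}\cA_a$, and nowhere else, so that it kills these $E$ vectors. By \eqref{eq:residual}, the tensor $T'=(\rho_1\ootimes\rho_d)T$ satisfies
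\begin{equation}\label{eq:final}
\rk(T')\le R-dm-E .
\end{equation}

\emph{Step 3: computing $T'$.} The image of $T_0$ is $\bigoplus_{a\notin H}f_a$. Consider a term $q_i\otimes_jc_{ij}$, with $i\in I_\nu$ and $\nu$ in summand $a$. If $a\in H$, the term is killed, because $\rho_l(\ell_i)=0$ for $l\notin\{j,k\}$. If $a\notin H$, the term is killed unless the label of $\nu$ contains $A_j$, and then the label equals $A_j$.

A node $\nu$ with label $A_j$ is $(j,W_a(P_j,0))$-constant by (B1), and $\rho_j$ vanishes on $W_a(P_j,0)$. So, for this $j$, the terms with $i\in I_\nu$ together contribute
\[
\Big(\big(\textstyle\bigotimes_{l\ne j}\rho_l\big)h_\nu\Big)\otimes_j\rho_j(c_{\nu j}).
\]
All the $\rho_l$ kill the variables $b_\chi$ of summand $a$. Hence this contribution is zero if $\nu$ is auxiliary. By Step 1 it is $t^a_{j\alpha}\,u_{\alpha\kappa}\otimes_jx_\kappa$, in the $a$-th copy of $X$, if $\nu=(\alpha,\kappa,A_j)$. Therefore $T'=\bigoplus_{a\notin H}T_{\Sigma_a}(t^a)$.

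Every tensor in $X^{\otimes d}$ has rank at most $n^{d-1}$. By \eqref{eq:final} and Lemma~\ref{lem:count},
\[
\rk\Big(\bigoplus_{a=1}^KT_{\Sigma_a}(t^a)\Big)\le\rk(T')+n^{d-1}|H|\le R-dm .\qedhere
\]
\end{proof}

\subsection{An exact formula}
We now choose families for which the two bounds of Theorem~\ref{thm:transfer} meet.

\begin{definition}
A \textbf{program} $\cP$ consists of two finite lists $(\Lambda_\kappa)$ and $(\Lambda'_\kappa)$ of affine functions on $\QQ^e$, called \emph{local} and \emph{global}. For $t\in(\Bbbk^e)^d$ put
\[
\cost(t)=\#\{(\kappa,j):\Lambda_\kappa(t_j)\ne0\}+\#\{\kappa:\Lambda'_\kappa(t_1+\dots+t_d)\ne0\}.
\]
Let $\val_\lambda(\cP)$ be the least cost of a $\lambda$-constant $t$.
\end{definition}

A prescribed set of vanishing conditions is a linear system over $\QQ$. So the minimum is attained at a rational $t$ and does not depend on $\Bbbk$.

Given $\cP$, choose distinct basis vectors of $X$: two vectors $x_\kappa,x'_\kappa$ for each local function, and one vector $x''_\kappa$ for each global function. The space $X$ may have further, unused, basis vectors. Separating the constant and linear parts of the functions shows that
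\begin{equation}\label{eq:program}
T(t)=\sum_{\kappa,j}\Lambda_\kappa(t_j)\,x_\kappa^{d-1}\otimes_jx'_\kappa+\sum_\kappa\Lambda'_\kappa(t_1+\dots+t_d)\,(x''_\kappa)^d
\end{equation}
is the member at $t$ of a family $\Sigma$, with $f=T(0)$. Write $F_\cP=F_\Sigma$.

\begin{theorem}\label{thm:formula}
Let $\cP_1,\dots,\cP_K$ be programs, realized on the same space $X$. Let $F=\bigoplus_aF_{\cP_a}$, and let $m$ be as in Theorem~\ref{thm:transfer}. Over every field of characteristic zero and for every $\lambda\vdash d$,
\[
\rk_\lambda(F)=dm+\sum_{a=1}^K\val_\lambda(\cP_a).
\]
\end{theorem}

\begin{proof}
Over $\QQ$, the upper bound follows from Theorem~\ref{thm:transfer}(i) and Corollary~\ref{cor:base}. A direct sum of tensors \eqref{eq:program} again has the shape treated in Corollary~\ref{cor:base}, so its rank is the sum of the costs. Thus Theorem~\ref{thm:transfer}(ii) gives the lower bound over the algebraic closure of $\Bbbk$. Ranks do not increase under field extensions, so both bounds hold over $\Bbbk$.
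\end{proof}

\subsection{Forms with prescribed ranks}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $K=0$, take $F=0$. Assume $K\ge1$.

Let $\cD$ be a nonempty set of partitions of $d$ that is closed under refinement. For each $\mu\in\cD$ and each index $r$ of a part of $\mu$, choose a power $\xi_{\mu r}$ of $d+1$, all these powers being distinct. Let $\Xi$ be the set of these numbers, and put $\sigma_\mu=\sum_r\mu_r\xi_{\mu r}$. The $\sigma_\mu$ are distinct. Let $\cP_\cD$ be the program in one variable $z$ with local functions $z-\xi$ for $\xi\in\Xi$, and global functions $z-\sigma_\mu$ for $\mu\in\cD$.

At most one local function vanishes at each $t_j$, and at most one global function vanishes at $\sum_jt_j$. Hence
\[
\cost(t)\ge c_\cD:=d(|\Xi|-1)+|\cD|-1,
\]
with equality exactly when all $t_j\in\Xi$ and $\sum_jt_j=\sigma_\mu$ for some $\mu\in\cD$. By uniqueness of expansions in base $d+1$, this means that each $\xi_{\mu r}$ occurs exactly $\mu_r$ times among the $t_j$. A $\lambda$-constant $t$ of this kind exists if and only if $\lambda$ refines some $\mu\in\cD$, that is, if and only if $\lambda\in\cD$. The choice $t_1=\dots=t_d\in\Xi$ always costs at most $c_\cD+1$. Therefore
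\[
\val_\lambda(\cP_\cD)=\begin{cases}c_\cD&\text{if }\lambda\in\cD,\\c_\cD+1&\text{if }\lambda\notin\cD.\end{cases}
\]

For $a\in[K]$, the set $\cD_a=\{\mu:g(\mu)<a\}$ contains $(1^d)$ and is closed under refinement. A partition $\lambda$ lies outside exactly $g(\lambda)$ of these sets. By Theorem~\ref{thm:formula}, the form $F=\bigoplus_aF_{\cP_{\cD_a}}$ satisfies
\[
\rk_\lambda(F)=N+g(\lambda),\qquad N=dm+\sum_ac_{\cD_a}.
\]
For fixed $d$ there are finitely many sets $\cD$, so all their programs can be realized on one space $X$ depending only on $d$. Then $F$ is a direct sum of $K$ forms taken from a fixed finite list. This gives the bounds on $N$ and on the number of variables.
\end{proof}

\subsection{Deciding equality}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
For fixed $d$, the form $F_\cP$ can be computed from $\cP$ in polynomial time. Indeed, $n$, $M$ and the numbers of nodes and checks are polynomially bounded. Each $h_\nu$ has polynomially many monomials, each of which is a rational combination of at most $2^{d-2}$ powers, so Proposition~\ref{prop:circuit} applies with polynomial input. By Theorem~\ref{thm:formula}, it therefore suffices to prove the hardness of deciding whether $\val_\lambda(\cP)=\val_\mu(\cP)$.

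After exchanging $\lambda$ and $\mu$ if necessary, we may assume that $\lambda$ does not refine $\mu=(\mu_1,\dots,\mu_r)$. We reduce from the NP-complete subset sum problem \cite{Kar}: given integers $w_1,\dots,w_h$ and $B$, is there $z\in\{0,1\}^h$ with $\sum_\alpha w_\alpha z_\alpha=B$?

Use the variables $z_1,\dots,z_h,s_1,\dots,s_r$, and put
\[
s=\sum_ks_k,\qquad\zeta=\sum_k(d+1)^ks_k,\qquad\sigma=\sum_k(d+1)^k\mu_k .
\]
Both programs below contain the local functions $z_\alpha$, $z_\alpha-1$, $s_k$, $s_k-1$, $s$ and $s-1$. These contribute at least $c=d(h+r+1)$ to the cost. They contribute exactly $c$ if and only if, in each position, $z\in\{0,1\}^h$ and $(s_1,\dots,s_r)$ is zero or a standard basis vector. In that case $\zeta(\sum_jt_j)=0$ means that $s=0$ in all positions. Likewise, $\zeta(\sum_jt_j)=\sigma$ means that the $k$-th basis vector occurs in exactly $\mu_k$ positions for every $k$, and then $s=1$ in all positions. The second pattern is possible for $\mu$-constant $t$, and impossible for $\lambda$-constant $t$.

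For NP-hardness, add the local function $\sum_\alpha w_\alpha z_\alpha-B(1-s)$ and the global functions $\zeta$ and $\zeta-\sigma$. The cost is always at least $c+1$. The second pattern with $z=0$ gives $\val_\mu=c+1$. A $\lambda$-constant $t$ of cost $c+1$ must have $s=0$ in all positions, and it exists if and only if the instance is solvable. So $\val_\lambda=\val_\mu$ if and only if the instance is solvable.

For coNP-hardness, add instead the local function $\sum_\alpha w_\alpha z_\alpha-Bs$ and the single global function $\zeta-\sigma$. The point $t=0$ costs $c+1$. Cost $c$ requires the second pattern and a solution of the instance. Hence $\val_\lambda=c+1$, while $\val_\mu$ equals $c$ if the instance is solvable and $c+1$ otherwise. So $\val_\lambda=\val_\mu$ if and only if the instance is not solvable.
\end{proof}

\end{document}
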